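\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\mom}[2]{\langle #1\rangle_{#2}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Binomial Determinants for Tiling Problems,\\ Evaluated by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Du, Koutschan, Thanatipanonda and Wong found closed forms for several families
of binomial determinants with a shifted diagonal of signed Kronecker deltas,
and thereby proved a conjecture of Lascoux and Krattenthaler. Their proof rests
on large computer calculations. We give a short proof of these evaluations that
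needs no computer and assumes no earlier result on the determinants. One
explicit polynomial, taken at two values of its parameter, supplies a linear
relation among the rows and another among the columns. Each determinant is then
read off from a beta moment of this polynomial, and all of the moments are given
by one telescoping sum.
\end{abstract}

\section{Introduction and History}

For an indeterminate $\mu$ and integers $s,t$, consider the determinants
\begin{align*}
 D_{s,t}^\mu(n)&:=\det_{1\leq i,j\leq n}
   \left(\binom{\mu+i+j+s+t-4}{j+t-1}+\delta_{i+s,j+t}\right),\\
 E_{s,t}^\mu(n)&:=\det_{1\leq i,j\leq n}
   \left(\binom{\mu+i+j+s+t-4}{j+t-1}-\delta_{i+s,j+t}\right).
\end{align*}
For suitable integer parameters they count, possibly with signs, cyclically
symmetric rhombus tilings of a hexagon with triangular holes~\cite{KT19,DKTW}.

The first to be evaluated was $D_{0,0}^\mu(n)$, in Andrews' work on descending
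plane partitions~\cite{Andrews79}. Shorter proofs were later given by Andrews
and Stanton~\cite{AS98}, using a factorization theorem of Mills, Robbins and
Rumsey~\cite{MRR87}, and by Rosengren~\cite{Rosengren12}, using orthogonal
polynomials. The companion $E_{0,0}^\mu(n)$ is due to Ciucu, Eisenk\"olbl,
Krattenthaler and Zare~\cite{CEKZ01}.

The shifted determinants turned out to be harder. Krattenthaler's
survey~\cite{Krattenthaler05} lists several as open problems, the last of them
being Conjecture~37, by Lascoux and Krattenthaler. Koutschan and
Thanatipanonda~\cite{KT13,KT19} settled the others with the help of Zeilberger's
holonomic ansatz~\cite{Zeilberger07}, and added new conjectures. Finally, Du,
Koutschan, Thanatipanonda and Wong~\cite{DKTW} established the five evaluations
in Table~\ref{tab:results}, which are the main results of their paper. They
guess recurrences for quotients of cofactors and certify them by creative
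telescoping. One of their three key lemmas alone takes more than seventy hours
of computation and leads to recurrences of about 66 megabytes. We know of no
other proof.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|c|c|c}
Determinant & Condition & Conjectured in & Proved in \cite{DKTW} & Here\\ \hline
$E_{2r-1,1}^\mu(2m-1)$ & $m\geq r\geq1$ & & Theorem 13 & Theorem~\ref{thm:one}\\
$E_{1,2r-1}^\mu(2m-1)$ & $m\geq r\geq1$ & \cite[Conj.~37]{Krattenthaler05} & Theorem 14 & Theorem~\ref{thm:LK}\\
$D_{2r,1}^\mu(2m)$ & $m\geq r\geq1$ & \cite[Conj.~20]{KT19} & Theorem 15 & Theorem~\ref{thm:one}\\
$E_{-1,2r-1}^\mu(2m+1)$ & $m\geq r\geq1$ & & Theorem 18 & Theorem~\ref{thm:minus}\\
$D_{-1,2r}^\mu(2m)$ & $m>r\geq0$ & \cite[Conj.~21]{KT19} & Theorem 19 & Theorem~\ref{thm:minus}
\end{tabular}
\caption{The evaluations that are reproved in this paper.}
\label{tab:results}
\end{table}

We prove all five, for the full range of parameters. Three observations keep
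the proof short.
\begin{itemize}
\item On generating functions, the binomial matrix acts as a product of two
  involutions. A polynomial that is an eigenvector of the first, and an
  eigenvector of the second up to high order, gives a relation among the rows.
\item The same polynomial, with its parameter reflected, gives a relation among
  the columns by the residue theorem.
\item Every quantity that we need is a beta moment $\mom{F}{a,b}$ of this
  polynomial, with $a+2b$ equal to its parameter. All such moments factor.
\end{itemize}

Several ingredients are borrowed. Evaluating a determinant through an explicit
null vector is Andrews' method~\cite{Andrews79}, and it is what the holonomic
ansatz automates. The splitting into even and odd parts is in the spirit
of~\cite{MRR87,Rosengren12}; Rosengren in fact names Conjecture~37 as a possible
target for his approach. Substitutions in generating functions were used for
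related determinants by Gessel and Xin~\cite{GX06}. The switching of indices and
the joint treatment of $D$ and $E$ appear in~\cite{KT19,DKTW}. The summation in
Lemma~\ref{lem:sum} is also known. It is a limiting case of a quadratic sum of
Rahman~\cite[(1.9)]{Rahman93} and Chu~\cite[(5.1d)]{Chu95}, whose elliptic
version Warnaar~\cite[Section~4]{Warnaar02} used to triangularize a determinant
of Andrews--Stanton type. We include a proof. Our contribution is the pair of
null vectors for the shifted matrices, and the observation that the same sum
evaluates the determinants in Table~\ref{tab:results}.

Section~\ref{sec:prelim} sets up the notation and introduces the polynomial.
Section~\ref{sec:null} constructs the two null vectors. The closed forms follow
in Sections~\ref{sec:one} and~\ref{sec:minus}. An appendix rewrites one of them
in the shape in which it was conjectured.

\section{Preliminaries}\label{sec:prelim}

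\subsection{Pochhammer Symbols and Beta Moments}

We write $(a)_j=a(a+1)\cdots(a+j-1)$ and freely use the rules
\[
 (a)_{i+j}=(a)_i(a+i)_j,\qquad (-a)_j=(-1)^j(a-j+1)_j,\qquad
 (2a)_{2j}=4^j(a)_j\bigl(a+\tfrac12\bigr)_j .
\]
In particular, $4^d(\frac12)_d=(2d)!/d!=(d+1)_d$. Empty products and empty
determinants equal~$1$, and $[z^j]$ extracts the coefficient of $z^j$.

For $a+b\notin\mathbb Z$, define a linear functional on polynomials in $z$ by
$\mom{z^j}{a,b}:=(a)_j/(a+b)_j$. For every polynomial $P$ we have
\begin{align}
 \mom{z^i(1-z)^jP}{a,b}&=\frac{(a)_i(b)_j}{(a+b)_{i+j}}\,\mom{P}{a+i,b+j},
   \label{eq:shift}\\
 \mom{P(1-z)}{a,b}&=\mom{P(z)}{b,a}, \label{eq:swap}\\
 [z^j]\,(1-z)^{b-1}P&=\frac{(1-b)_j}{j!}\,\mom{P}{-j,b}. \label{eq:coeff}
\end{align}
Indeed, for $a,b>0$ the functional is integration against the normalized weight
$z^{a-1}(1-z)^{b-1}$ on $[0,1]$. This gives \eqref{eq:shift} and
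\eqref{eq:swap}, which then hold as identities of rational functions. For
$P=z^k$, both sides of \eqref{eq:coeff} equal $(1-b)_{j-k}/(j-k)!$ if $k\leq j$,
and vanish otherwise. In all our applications $a+b$ is a nonconstant function
of~$\mu$, so no denominator vanishes.

\subsection{The Matrix as an Operator}

Fix an integer $s\geq0$ and put $\eps:=(-1)^s$. For $i\geq-1$ and $j\geq0$ let
\[
 M_{i,j}:=\frac{(\mu+i-1)_j}{j!}+\eps\,\delta_{i,j},\qquad
 A_{p,t}(N):=\det\bigl(M_{i,j}\bigr)_{p\leq i<p+N,\ t\leq j<t+N}.
\]
Thus $A_{p,t}(N)$ is $D_{p,t}^\mu(N)$ if $s$ is even, and $E_{p,t}^\mu(N)$ if $s$
is odd. With $\gamma_j:=(\mu-1)_j/j!$, the definition gives
\begin{equation}\label{eq:switch}
 M_{i,j}=\frac{\gamma_j}{\gamma_i}\,M_{j,i}\quad(i,j\geq0),\qquad
 M_{-1,j}=\gamma_j\,\mom{z^j}{\mu-2,1}.
\end{equation}

Define two involutions, $S$ on polynomials and $R$ on formal power series, by
\[
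 (Sg)(z):=g(1-z),\qquad (Rg)(z):=(1-z)^{1-\mu}\,g\Bigl(\frac{z}{z-1}\Bigr),
\]
and let $T:=RS+\eps$. For $i\geq0$, the generating function of row $i$ is
\begin{equation}\label{eq:T}
 \sum_{j\geq0}M_{i,j}z^j=(1-z)^{1-\mu-i}+\eps z^i=Tz^i .
\end{equation}
The involution $R$ is diagonalized by the series
\[
 e_j:=z^j(1-z)^{(1-\mu-j)/2},\qquad Re_j=(-1)^je_j\qquad(j\geq0).
\]
Every series $g=O(z^p)$ has a unique expansion in $e_p,e_{p+1},\dots$. We also
need the functionals
\[
 \lambda_j(g):=[z^j]\,(1-z)^{(\mu+j)/2-1}g .
\]
Since $\lambda_j(e_k)=[z^{j-k}](1-z)^{(j-k-1)/2}$ vanishes whenever $j-k$ is odd,
they satisfy
\begin{equation}\label{eq:lambda}
 \lambda_j(Rg)=(-1)^j\lambda_j(g).
\end{equation}

\subsection{One Summation and One Polynomial}

For a parameter $\nu$ and integers $0\leq i\leq d$, put
\[
 c_{d,i}(\nu):=\frac{\nu+3i}{\nu}\cdot
 \frac{4^i\,(\frac\nu2)_i\,(-d)_i\,(\frac{\nu+1}2+d)_i}
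      {i!\,(-2d)_i\,(\nu+2d+1)_i},
\]
and abbreviate
\[
 C_d(\nu):=\frac{(\frac\nu2+1)_d}{(\frac12)_d},\qquad
 q_d(\nu):=\frac{(\nu+2d)_d}{(\frac{\nu+1}2+d)_d},\qquad
 u_d(\nu):=\frac{(\frac{\nu-1}2+2d)_d}{(d+1)_d}.
\]

\begin{lemma}\label{lem:sum}
Let $a,b$ be indeterminates and $\nu=a+2b$. For all $d\geq0$,
\[
 \sum_{i=0}^d c_{d,i}(\nu)\,\frac{(a)_i(b)_i}{(a+b+1)_{2i}}
 =C_d(\nu)\,\frac{(\frac{a+1}2)_d\,(b+d+1)_d}{(a+b+1)_{2d}}.
\]
\end{lemma}

\begin{proof}
We use induction on $d$ and telescoping in the style of~\cite{WZ90}. The case
$d=0$ is trivial, so let $d\geq1$. Denote the summand by $\tau_{d,i}$, and put
\[
 \phi(x):=(x+a)(x+b)(x+b+1),\qquad \tilde\phi(x):=-\phi(-\nu-2x),
\]
so that $\tilde\phi(x)=(2x+2b)(2x+a+b)(2x+a+b-1)$. The quotient of the right-hand
sides for $d$ and $d-1$ is
$\rho:=(\nu+2d)\phi(2d-1)/\bigl((2d-1)\tilde\phi(d)\bigr)$. For $0\leq i\leq d$ let
\[
 G_i:=\tau_{d,i}\,
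 \frac{i\,(\nu+2d+i)(\nu+4d-1)\,\tilde\phi(i)}
      {(\nu+3i)(\nu+2d-1+2i)(2d-i)\,\tilde\phi(d)} .
\]
Then $G_0=0$ and $G_d=\tau_{d,d}$, so it suffices to prove that
\begin{equation}\label{eq:WZ}
 \tau_{d,i}-\rho\,\tau_{d-1,i}-G_i+G_{i+1}=0\qquad(0\leq i<d).
\end{equation}
Cancelling Pochhammer symbols, we find
\begin{align*}
 \frac{\rho\,\tau_{d-1,i}}{\tau_{d,i}}
 &=\frac{2(d-i)(\nu+2d-1+i)(\nu+2d+i)\,\phi(2d-1)}
        {(\nu+2d-1+2i)(2d-i)(2d-1-i)\,\tilde\phi(d)},\\
 \frac{G_{i+1}}{\tau_{d,i}}
 &=\frac{2(d-i)(\nu+2i)(\nu+4d-1)\,\phi(i)}
        {(\nu+3i)(2d-i)(2d-1-i)\,\tilde\phi(d)}.
\end{align*}
Hence, after removing a common factor, the left-hand side of \eqref{eq:WZ} becomes
\begin{multline*}
 -\frac{(2d-i)\,\tilde\phi(d)}{2(d-i)(\nu+2d+i)(\nu+4d-1)}
 +\frac{(\nu+2d-1+i)\,\phi(2d-1)}{(\nu+2d-1+2i)(2d-1-i)(\nu+4d-1)}\\
 +\frac{i\,\tilde\phi(i)}{2(d-i)(\nu+3i)(\nu+2d-1+2i)}
 -\frac{(\nu+2i)\,\phi(i)}{(\nu+3i)(2d-1-i)(\nu+2d+i)}.
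\end{multline*}
Term by term, this is the divided difference
$\sum_{j}Q(x_j)/\prod_{k\neq j}(x_j-x_k)$ of $Q(x):=(x+\nu+i)\phi(x)$ at the nodes
\[
 (x_1,x_2,x_3,x_4)=(-\nu-2d,\ 2d-1,\ -\nu-2i,\ i).
\]
For a monic quartic $Q$, it equals $x_1+x_2+x_3+x_4+[x^3]Q$. Here the nodes sum
to $-(2\nu+i+1)$ and $[x^3]Q=2\nu+i+1$, so it is zero.
\end{proof}

We can now introduce the polynomial on which the proof rests. Let $w:=z(1-z)$ and
\[
 F_d^\nu(z):=(1-2z)\sum_{i=0}^d c_{d,i}(\nu)\,w^i .
\]

\begin{lemma}\label{lem:F}
The polynomial $F=F_d^\nu$ has the following properties.
\begin{enumerate}
\item[(a)] $F(0)=1$ and $SF=-F$. The degree of $F$ is $2d+1$, and its leading
  coefficient is $2(-1)^{d+1}C_d(\nu)/q_d(\nu)$.
\item[(b)] If $a+2b=\nu$, then
  \[
   \mom{F}{a,b}=C_d(\nu)\,\frac{(b-a)\,(\frac{a+1}2)_d\,(b+d+1)_d}{(a+b)_{2d+1}}.
  \]
\item[(c)] The coefficient $[z^k]\,(1-z)^{(\nu+k)/2-1}F$ vanishes for
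  $k=1,3,\dots,2d-1$. For $k=2d+1$ it equals $2(-1)^{d+1}C_d(\nu)\,u_{d+1}(\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from
\[
 c_{d,d}(\nu)=\frac{(\nu+3d)\,(\frac\nu2)_d\,(\frac{\nu+1}2+d)_d}
   {\nu\,(\frac12)_d\,(\nu+2d+1)_d}=\frac{C_d(\nu)}{q_d(\nu)}.
\]
For (b), write $1-2z=(1-z)-z$. Then \eqref{eq:shift} gives
$\mom{(1-2z)w^i}{a,b}=(b-a)(a)_i(b)_i/(a+b)_{2i+1}$, and Lemma~\ref{lem:sum}
applies. For (c), combine \eqref{eq:coeff} with (b) at $a=-k$, $b=(\nu+k)/2$. The
factor $(\frac{1-k}2)_d$ vanishes for $k=1,3,\dots,2d-1$. For $k=2d+1$, the factor
$(1-b)_k=-(a+b)_k$ cancels the denominator and leaves
$-C_d(\nu)\,(-d)_d\,(\frac{\nu+3}2+2d)_{d+1}/(2d+1)!$, which is the stated value.
\end{proof}

\section{Two Null Vectors}\label{sec:null}

From now on $d\geq0$ is an integer, and
\[
 n:=s+2d,\qquad \kappa:=\mu+3s,\qquad \kappa^*:=1-\mu-3n=1-\kappa-6d .
\]
Note that $(-1)^n=\eps$. The symbols $C_d,q_d,u_d$ without an argument are taken
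at $\nu=\kappa$. Reversing the Pochhammer symbols gives
\begin{equation}\label{eq:reflect}
 C_d(\kappa^*)=(-4)^du_d,\qquad
 q_d(\kappa^*)=\frac{(\kappa+3d)_d}{(\frac\kappa2+d)_d}=\frac{4^d}{q_d}.
\end{equation}

The first null vector is the list of coefficients of
\[
 f:=w^sF_d^\kappa .
\]
This polynomial is a combination of $z^s,\dots,z^{s+n+1}$ with leading
coefficient $\Lambda:=2\eps(-1)^{d+1}C_d/q_d$. By \eqref{eq:T}, $Tf$ is the
generating function of the corresponding combination of rows.

\begin{lemma}[Row relation]\label{lem:row}
We have $Tf=2q_du_{d+1}\Lambda\,z^{n+1}+O(z^{n+2})$.
\end{lemma}

\begin{proof}
Since $Sf=-f$, we have $Tf=(\eps-R)f$, and \eqref{eq:lambda} gives
\[
 \lambda_j(Tf)=\bigl(\eps-(-1)^j\bigr)\lambda_j(f).
\]
This vanishes if $j<s$ or if $j-s$ is even. For $j=s+k$ with $k$ odd, it equals
\[
 2\eps\,[z^k]\,(1-z)^{(\kappa+k)/2-1}F_d^\kappa .
\]
By Lemma~\ref{lem:F}(c), we get $\lambda_j(Tf)=0$ for all $j\leq n$, and
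$\lambda_{n+1}(Tf)=2q_du_{d+1}\Lambda$. The claim follows because $\lambda_j(g)$
is $[z^j]g$ plus a combination of lower coefficients of~$g$.
\end{proof}

For the second null vector, put $F^*:=F_d^{\kappa^*}$ and $\Phi:=F^*/w^{n+1}$, and
define two functionals on power series by
\[
 \psi(g):=\Res_{z=0}\,g\Phi=[z^n]\,(1-z)^{-n-1}gF^*,\qquad \chi(g):=\psi(Rg).
\]
Then $\chi$ vanishes on every series $O(z^{n+1})$, and $\chi(z^n)=\eps$. By
\eqref{eq:T}, $\chi(Tz^i)=\sum_{j=0}^n\chi(z^j)M_{i,j}$ is the $i$-th entry of a
combination of the columns $0,\dots,n$.

\begin{lemma}[Column relation]\label{lem:col}
We have $\chi(Tz^i)=0$ for $s\leq i<s+n$, and $\chi(Tz^{s+n})=2\eps\,q_du_d$.
\end{lemma}

\begin{proof}
For $k\leq n$ we have $\psi(e_{n-k})=[z^k]\,(1-z)^{(\kappa^*+k)/2-1}F^*$. By
Lemma~\ref{lem:F}(c), it follows that $\psi(e_j)=0$ whenever $j>s$ and $j-s$ is
odd. Expanding in the $e_j$, we conclude that $\psi(Rg)=\eps\,\psi(g)$ for every
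$g=O(z^s)$. Hence, for $i\geq s$,
\[
 \chi(Tz^i)=\psi(Sz^i)+\eps\,\psi(Rz^i)=\psi(Sz^i)+\psi(z^i)
 =\Res_{z=1}\,z^i\Phi+\Res_{z=0}\,z^i\Phi,
\]
where the last step uses $\Phi(1-z)=-\Phi(z)$. The rational function $z^i\Phi$ has
no other finite poles, so this sum is the coefficient of $z^{-1}$ in its
expansion at infinity. By Lemma~\ref{lem:F}(a) and \eqref{eq:reflect}, the
expansion of $\Phi$ at infinity begins with
\[
 (-1)^{n+1}\cdot2(-1)^{d+1}\frac{C_d(\kappa^*)}{q_d(\kappa^*)}\,z^{2d+1-2(n+1)}
 =2\eps\,q_du_d\,z^{-s-n-1}.\qedhere
\]
\end{proof}

Used alternately, the two relations evaluate $A_{s,0}$. The answer involves the
products
\begin{align*}
 X_d&:=\prod_{i=1}^d(2q_{i-1}u_i)^2
 =\prod_{i=1}^d\frac{(\mu+2i+3s-2)_{i-1}^2\,\bigl(\frac{\mu+3s-1}2+2i\bigr)_i^2}
   {(i)_i^2\,\bigl(\frac{\mu+3s-1}2+i\bigr)_{i-1}^2},\\
 Y_d&:=\prod_{i=1}^d(2q_iu_i)^2
 =\prod_{i=1}^d\frac{(\mu+2i+3s)_i^2\,\bigl(\frac{\mu+3s+1}2+2i\bigr)_{i-1}^2}
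   {(i)_i^2\,\bigl(\frac{\mu+3s+1}2+i\bigr)_{i-1}^2}.
\end{align*}
For the explicit forms we used $(i+1)_i=2(i)_i$, and in $Y_d$ we cancelled the
factor $\frac{\kappa-1}2+2i$.

\begin{proposition}\label{prop:zero}
We have $A_{s,0}(n)=X_d/u_d$ and $A_{s,0}(n+1)=2Y_d/q_d$.
\end{proposition}

\begin{proof}
The matrix of $A_{s,0}(s)$ contains no Kronecker delta, and its column $j$ is a
polynomial in the row index of degree $j$ with leading coefficient $1/j!$. So
$A_{s,0}(s)=1$ by Vandermonde's determinant.

In $A_{s,0}(n+1)$, replace the last column by $\eps$ times the combination in
Lemma~\ref{lem:col}. In $A_{s,0}(n+2)$, replace the last row by $1/\Lambda$ times
the combination in Lemma~\ref{lem:row}. Neither operation changes the
determinant, and each leaves only the last entry of that column or row. Therefore
\[
 A_{s,0}(n+1)=2q_du_d\,A_{s,0}(n),\qquad
 A_{s,0}(n+2)=2q_du_{d+1}\,A_{s,0}(n+1).
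\]
Since $q_0=u_0=1$, induction on $d$ gives $A_{s,0}(n)=X_d/u_d$ and
$A_{s,0}(n+1)=2q_dX_d=2Y_d/q_d$.
\end{proof}

\section{Closed Forms for \texorpdfstring{$E_{2r-1,1}^\mu(2m-1)$ and
$D_{2r,1}^\mu(2m)$}{E(2r-1,1) and D(2r,1)}}\label{sec:one}

Both families come from the first entry of the column relation. The next theorem
gives $E_{2r-1,1}^\mu(2m-1)$ for $(s,d)=(2r-1,m-r)$, and $D_{2r,1}^\mu(2m)$ for
$(s,d)=(2r,m-r)$. These substitutions yield exactly the formulas in
\cite[Theorems~13 and~15]{DKTW}.

\begin{theorem}\label{thm:one}
Let $s\geq1$, $d\geq0$ and $n=s+2d$. Then
\[
 A_{s,1}(n)=\frac{(-1)^d\,(\mu-1)\,(\mu+s)_{n-1}}
   {(s-1)!\,(s+d)_{d+1}\,\bigl(\frac{\mu+s+1}2\bigr)_d}\cdot X_d .
\]
\end{theorem}

\begin{proof}
On the rows $s,\dots,s+n-1$, Lemma~\ref{lem:col} says that
$M_{i,n}=-\eps\sum_{j<n}\chi(z^j)M_{i,j}$. Insert this into the last column of
$A_{s,1}(n)$. Only the term $j=0$ survives, and moving that column to the front
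costs the sign $(-1)^{n-1}=-\eps$. Thus
\[
 A_{s,1}(n)=\chi(1)\,A_{s,0}(n).
\]
By \eqref{eq:coeff}, \eqref{eq:swap} and $SF^*=-F^*$,
\[
 \chi(1)=[z^n]\,(1-z)^{-\mu-n}F^*
 =\frac{(\mu+n)_n}{n!}\,\mom{F^*}{-n,\,1-\mu-n}
 =-\frac{(\mu+n)_n}{n!}\,\mom{F^*}{1-\mu-n,\,-n}.
\]
The last pair of parameters satisfies $a+2b=\kappa^*$. So Lemma~\ref{lem:F}(b) and
\eqref{eq:reflect} give, after reversing three Pochhammer symbols,
\[
 \mom{F^*}{1-\mu-n,\,-n}
 =-(-4)^du_d\,\frac{(\mu-1)\,\bigl(\frac{\mu+s}2\bigr)_d\,(s)_d}{(\mu+n+s-1)_{2d+1}}.
\]
Since $(\mu+n)_n=(\mu+n)_{s-1}(\mu+n+s-1)_{2d+1}$, Proposition~\ref{prop:zero} yields
\begin{equation}\label{eq:one}
 A_{s,1}(n)=\frac{(-4)^d\,(\mu-1)\,(\mu+n)_{s-1}\,
   \bigl(\frac{\mu+s}2\bigr)_d\,(s)_d}{n!}\cdot X_d .
\end{equation}
This is the stated formula, because $n!=(s-1)!\,(s)_d\,(s+d)_{d+1}$ and
$(\mu+s)_{n-1}=4^d(\frac{\mu+s}2)_d(\frac{\mu+s+1}2)_d(\mu+n)_{s-1}$.
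\end{proof}

The determinant of Lascoux and Krattenthaler has the two lower indices
interchanged. We state its value as in \cite[Theorem~14]{DKTW}, which is
\cite[Conjecture~37]{Krattenthaler05} after a change of variables.

\begin{theorem}\label{thm:LK}
Let $m\geq r\geq1$. Then
\begin{align}
 E_{1,2r-1}^\mu(2m-1)
 &=E_{2r-1,1}^\mu(2m-1)\prod_{i=1}^{2r-2}\frac{(\mu+i-1)_{2m-1}}{(i+1)_{2m-1}}
   \label{eq:LK1}\\
 &=2^{4m-3r}\,\ell_1\ell_2\ell_3\prod_{i=0}^{m-1}\frac{i!\,(i+1)!}{(2i)!\,(2i+2)!},
   \label{eq:LK2}
\end{align}
where
\begin{align*}
 \ell_1&:=\prod_{i=0}^{2r-3}i!\;\prod_{i=0}^{r-2}
   \frac{(2m-2i-3)!^2}{(m-i-2)!^2\,(2m+2i-1)!\,(2m+2i+1)!},\\
 \ell_2&:=(\mu-1)\,\bigl(\tfrac\mu2+r-\tfrac12\bigr)_{m-r}
   \prod_{i=1}^{2r-2}(\mu+i-1)_{2m+2r-2i-1},\\
 \ell_3&:=(-1)^{m-r}\,2^{(m-r)(m-r-1)}\!\!\prod_{i=0}^{\lfloor(m-r-1)/2\rfloor}\!\!
   \bigl(\tfrac\mu2+3i+3r-\tfrac12\bigr)_{m-r-2i-1}^2
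   \bigl(-\tfrac\mu2-3m+3i+3\bigr)_{m-r-2i}^2 .
\end{align*}
\end{theorem}

\begin{proof}
Take $s=2r-1$ and $n=2m-1$. By \eqref{eq:switch},
$A_{1,s}(n)=A_{s,1}(n)\prod_{i=1}^{s-1}\gamma_{i+n}/\gamma_i$, which is
\eqref{eq:LK1}. Together with Theorem~\ref{thm:one}, this is already a closed
form. Passing to \eqref{eq:LK2} only regroups its factors, and we do so in
Appendix~\ref{app}.
\end{proof}

\section{Closed Forms for \texorpdfstring{$E_{-1,2r-1}^\mu(2m+1)$ and
$D_{-1,2r}^\mu(2m)$}{E(-1,2r-1) and D(-1,2r)}}\label{sec:minus}

These families come from the row relation. By \eqref{eq:switch}, the row with
index $-1$ is itself a beta moment, so no perturbation of the indices is needed.

\begin{theorem}\label{thm:minus}
Let $s\geq0$, $d\geq0$ and $n=s+2d$. Then
\begin{align*}
 A_{-1,s}(n+2)
 &=\frac{(-1)^d\,(3-\mu)\,\bigl(\frac{\mu+s-1}2\bigr)_d}{(s+1)_{d+1}}
   \cdot\prod_{i=1}^{n+2}\frac{(\mu+i-3)_s}{(i)_s}\cdot Y_d\\
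 &=\frac{(-1)^d\,(3-\mu)\,(s+d+2)_d}{2^{2d+1}\,\bigl(\frac{\mu+s}2-1\bigr)_{d+1}}
   \cdot\prod_{i=1}^{n+1}\frac{(\mu+i-3)_{s+1}}{(i)_{s+1}}\cdot Y_d .
\end{align*}
\end{theorem}

For $(s,d)=(2r,m-r-1)$, the first line is the formula for $D_{-1,2r}^\mu(2m)$ in
\cite[Theorem~19]{DKTW}. For $(s,d)=(2r-1,m-r)$, the second line is the formula
for $E_{-1,2r-1}^\mu(2m+1)$ in \cite[Theorem~18]{DKTW}.

\begin{proof}
Transpose the matrix and apply \eqref{eq:switch}. This gives
$A_{-1,s}(n+2)=K\Delta$, where $\Delta$ is the determinant with rows
\[
 \bigl(\mom{z^j}{\mu-2,1},\ M_{j,0},\ \dots,\ M_{j,n}\bigr),\qquad s\leq j\leq s+n+1,
\]
and
\[
 K=\gamma_{s+n+1}\prod_{i=0}^n\frac{\gamma_{i+s}}{\gamma_i}
 =\frac{(\mu-1)_{s+n+1}}{(n+1)!\,(\mu-2)_s}\prod_{i=1}^{n+2}\frac{(\mu+i-3)_s}{(i)_s}.
\]
By Lemma~\ref{lem:row}, we may replace the last row of $\Delta$ by
$(\mom{f}{\mu-2,1}/\Lambda,0,\dots,0)$. Expanding along it and using
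Proposition~\ref{prop:zero}, we get
\[
 \Delta=-\frac{\eps}{\Lambda}\,\mom{f}{\mu-2,1}\,A_{s,0}(n+1)
 =\frac{(-1)^d\,Y_d}{C_d}\,\mom{f}{\mu-2,1}.
\]
Now use \eqref{eq:shift}, and then Lemma~\ref{lem:F}(b), which applies because
$(\mu+s-2)+2(s+1)=\kappa$:
\[
 \mom{f}{\mu-2,1}
 =\frac{(\mu-2)_s\,s!}{(\mu-1)_{2s}}\,\mom{F_d^\kappa}{\mu+s-2,\,s+1}
 =C_d\,\frac{(\mu-2)_s\,s!\,(3-\mu)\,\bigl(\frac{\mu+s-1}2\bigr)_d\,(s+d+2)_d}
   {(\mu-1)_{s+n+1}}.
\]
Since $s!\,(s+d+2)_d/(n+1)!=1/(s+1)_{d+1}$, the first formula follows. The second
is equivalent to it, because its product over $i$ is that of the first formula
multiplied by
\[
 \frac{(\mu+s-2)_{2d+1}}{(s+1)_{2d+1}}
 =\frac{2^{2d+1}\,\bigl(\frac{\mu+s}2-1\bigr)_{d+1}\,\bigl(\frac{\mu+s-1}2\bigr)_d}
   {(s+1)_{d+1}\,(s+d+2)_d}.\qedhere
\]
\end{proof}

\section{Some Closing Thoughts}

The proof shows why these particular determinants factor. Each is a determinant
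$A_{s,0}$ multiplied by a moment of $F_d^\nu$ and by explicit linear factors, and
in each case the moment lies on the line $a+2b=\nu$. The zeros along this line
produce the null vectors. Two further points on it, one for $\nu=\kappa^*$ and one
for $\nu=\kappa$, produce Theorems~\ref{thm:one} and~\ref{thm:minus}.

Proposition~\ref{prop:zero} is not new. For $s=0$ it is Andrews'
theorem~\cite{Andrews79}, and the other cases are in~\cite{KT19,DKTW}. We
reproved it because it costs only a few lines once the null vectors are known.
We have not treated the further results of~\cite{DKTW}, such as the tiling
interpretation, the reciprocity in $\mu$ and the triangle relations.

\appendix
\section{The Product of Lascoux and Krattenthaler}\label{app}

We check that the right-hand sides of \eqref{eq:LK1} and \eqref{eq:LK2} agree.
Here $s=2r-1$, $d=m-r$ and $n=2m-1$.

\paragraph{The factor $\ell_2$.}
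Write $(\mu+i-1)_{n+s+1-2i}=\Gamma(\mu+n+s-i)/\Gamma(\mu+i-1)$, and replace $i$ by
$s-i$ in the numerators. The product in $\ell_2$ becomes
$\prod_{i=1}^{s-1}(\mu+i-1)_{n+1}$, so
\[
 \ell_2=(\mu-1)\,\bigl(\tfrac{\mu+s}2\bigr)_d\,(\mu+n)_{s-1}\prod_{i=1}^{s-1}(\mu+i-1)_n .
\]

\paragraph{The factor $\ell_3$.}
With $y:=(\kappa-1)/2=\frac\mu2+3r-2$ we have $\ell_3=(-1)^dL_d^2$, where
\[
 L_d:=2^{d(d-1)/2}\prod_{0\leq j<d/2}\bigl(y+3j+\tfrac32\bigr)_{d-2j-1}\,(y+2d-j)_{d-2j}.
\]
Fix $y$, let $d\geq1$ and $p:=\lfloor d/2\rfloor$, and pass from $d-1$ to $d$. The
first symbol gains the factor $y+d+j-\frac12$ for each $j<p$. The second symbol
for $(d,j)$, where $1\leq j\leq p$, is the one for $(d-1,j-1)$ divided by
$y+2d-1-j$. Hence
\[
 \frac{L_d}{L_{d-1}}
 =\frac{2^{d-1}\,(y+d-\frac12)_p\,(y+2d)_d}{(y+2d-1-p)_p}
 =\frac{(2y+2d-1)_{d-1}\,(y+2d)_d}{(y+d)_{d-1}}
 =(d)_d\cdot2q_{d-1}u_d .
\]
Since $L_0=1$, we obtain $\ell_3=(-1)^dX_d\prod_{i=1}^d(i)_i^2$.

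\paragraph{The constants.}
In view of \eqref{eq:one}, it remains to show that
\[
 2^{4m-3r}\,\ell_1\prod_{i=1}^d(i)_i^2\,\prod_{i=0}^{m-1}\frac{i!\,(i+1)!}{(2i)!\,(2i+2)!}
 =\frac{4^d\,(s)_d}{n!\,\prod_{i=1}^{s-1}(i+1)_n}.
\]
Both sides equal
\[
 2^{2m-3r+2}\,\frac{m!}{(2m)!}\cdot
 \frac{\prod_{i=0}^{2r-3}i!}{\prod_{i=0}^{r-2}(2m+2i-1)!\,(2m+2i+1)!}.
\]
On the left, the squares in $\ell_1$ extend $\prod_{i=1}^d(i)_i^2$ to
$\prod_{i=1}^{m-1}(i)_i^2$, and $(i)_i=(2i)!/(2\,i!)$. On the right, use
$(i+1)_n=(n+i)!/i!$, $(s-1)!\,(s)_d=(m+r-2)!$ and
$\prod_{i=0}^{r-2}(2m+2i)=2^{r-1}(m)_{r-1}$. This completes the proof of
Theorem~\ref{thm:LK}.

\end{document}
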